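\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Fully Dynamic Approximations for $k$-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum $k$-cut problem asks for the cheapest way to split a graph into $k$ or more components. When $k$ is part of the input, the small set expansion hypothesis rules out any constant approximation factor below $2$ [Manurangsi 2017]. Quanrud [2018] obtained a $(2+\eps)$-approximation deterministically in nearly linear time. For a graph that changes over time, the best approach we know of is to rerun a static algorithm on a sparsifier, at a cost of $\Omega(n)$ per answer. Can the factor $2+\eps$ be maintained in polylogarithmic time? Can this be done without randomization, however large the cuts are?

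We answer both questions affirmatively for multigraphs. We give a deterministic data structure that handles edge insertions and deletions in $\mathrm{poly}(\log m,1/\eps)$ amortized time. Given any $k$ at query time, it returns in $O(\log m/\eps^2)$ time an implicit $(2+\eps)$-approximate minimum $k$-cut and a $(1+\eps)$-approximation to the $k$-cut LP. For capacitated graphs we obtain the factor $2+\eps$ in polylogarithmic time by a randomized algorithm, against an oblivious adversary.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected multigraph, without loops, on a fixed set of $n$ vertices. For $k\le n$, a set $C\subseteq E$ is a \emph{$k$-cut} if $G-C$ has $k$ or more components. We write $\OPT_k$ for the least size of a $k$-cut, or the least total capacity if the edges have capacities. In the \emph{fully dynamic} setting, $G$ starts with no edges and undergoes insertions and deletions of edges. Throughout, $m\ge n$ is an upper bound on the number of edges present at any time, and $\eps\ge 1/m$.

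The static problem is well understood. It is NP-Hard when $k$ is part of the input \cite{gh}. Saran and Vazirani \cite{sv} gave a $(2-2/k)$-approximation, and Manurangsi \cite{man} showed that any constant factor below $2$ is NP-Hard under the small set expansion hypothesis. Quanrud \cite{q} gave a deterministic $(2+\eps)$-approximation in $O(m\log^3 n/\eps^2)$ time, by approximately solving and then rounding an LP of Naor and Rabani \cite{nr}. The factor $2-2/k$ is now available in deterministic almost linear time, by way of Gomory--Hu trees \cite{akl}.

In the dynamic setting, most attention has gone to $k=2$. Thorup and Karger \cite{tk} combined greedy tree packings with sampling to maintain a $(2+\eps)$-approximation in polylogarithmic time. Thorup \cite{thorup} developed the theory of such packings and obtained a $(1+\eps)$-approximation in $\tilde O(\sqrt n)$ time. More recent algorithms are due to de Vos and Christiansen \cite{dc} and to El-Hayek, Henzinger and Li \cite{ehl}. The deterministic algorithms in these works slow down as the minimum cut grows, and large cuts are approximated by random sampling.

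We are not aware of a dynamic algorithm designed for general $k$. De Vos and Christiansen \cite{dc} ask whether their tree packing techniques extend to $k$-cut. One can always maintain a randomized sparsifier \cite{adkkp,adaptive} and run the algorithm of \cite{q} on it, but each answer then takes $\tilde O(n)$ time.

This leaves two questions. The first is whether $k$-cut, like minimum cut, can be approximated within $2+\eps$ in polylogarithmic time per operation, with no dependence on $k$. The second is whether sampling is needed. It is not needed for the static problem, and a deterministic data structure remains correct when the updates depend on its earlier answers.

\subsection{The main result}

We give a single deterministic data structure that serves all values of $k$. Its guarantees are relative to the LP of \cite{nr}, which we use in the covering form of \cite{q}:
\begin{equation}\label{lp}\tag{C}
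\LP_k=\min\Big\{\sum_{e\in E}x_e \;:\; x\ge 0,\ \ \sum_{e\in F}x_e\ge |F|+k-n \text{ for every forest } F\Big\}.
\end{equation}
The indicator vector of a $k$-cut is feasible, so $\LP_k\le\OPT_k$.

\begin{theorem}\label{thm:lp}
There is a deterministic data structure for fully dynamic multigraphs, with amortized update time $O(\log^{11}m/\eps^6)$, that given any $k$ returns a $(1+\eps)$-approximation to $\LP_k$ in $O(\log m/\eps^2)$ time.
\end{theorem}

The fractional solution behind this estimate can be rounded without being written down.

\begin{theorem}\label{thm:cut}
With the same deterministic update and query times, one can return for any $k$ a number $\kappa$ with
\[
\OPT_k\le\kappa\le(2+\eps)\LP_k .
\]
The answer comes with a partition of $V$ into at least $k$ parts, and a set $C$ of at most $\kappa$ edges that includes all edges between parts. Until the next update, the part containing a given vertex can be named in $O(\log m)$ time, and $C$ can be listed in $O((1+\kappa)\log m)$ time.
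\end{theorem}

Initialization takes $n\cdot\mathrm{poly}(\log m,1/\eps)$ time. By \cite{man}, we cannot expect a constant factor below $2$ even with polynomial update time.

An edge of integer capacity $c$ can be treated as $c$ parallel edges, at $c$ times the cost. Sampling removes this overhead.

\begin{theorem}\label{thm:weighted}
Suppose the edges have integer capacities in $[1,U]$, and let $N=mU$. There is a randomized data structure with amortized update time $O(\log^{13}N/\eps^8)$ that, given any $k$, returns in $O(\log^2N/\eps^2)$ time a number at most $(2+\eps)\OPT_k$. It also returns a partition into at least $k$ parts whose crossing edges have total capacity at most this number. The part containing a given vertex can be named in $O(\log N)$ time. Against an oblivious adversary, each answer is correct with high probability.
\end{theorem}

Some room for improvement remains. Our update times are amortized, and we have not optimized the exponents. We do not know how to make Theorem~\ref{thm:weighted} deterministic.

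\subsection{Overview of the algorithm}

The dual of \eqref{lp} packs forests. For each power of two $t$ up to $\tilde O(m/\eps^2)$, we maintain $t$ forests, and allow each edge to appear in only polylogarithmically many of them. The \emph{load} of an edge is the number of forests that contain it. We keep the packing \emph{balanced}: every forest spans every lightly loaded edge, using edges that are not much more heavily loaded.

Removing all edges above a load threshold partitions the graph. In Section~\ref{sec:balanced} we show that for every $k$, one of the balanced packings has two thresholds whose cuts mix into a nearly optimal solution of \eqref{lp}. The packing itself is the dual certificate.

The main difficulty is that $t$ can be as large as $m$. We cannot offer a new edge to every forest, and the forests cannot each keep a data structure over all edges. In Section~\ref{sec:heap} we arrange the forests in a binary tree. Only the root looks at $G$. Every other forest looks only at the forest of its parent, and copies an edge from it when that evens out the loads. An edge is then visible to only polylogarithmically many forests. The price is one unit of imbalance per level of the tree, which the analysis can absorb.

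Section~\ref{sec:together} combines these parts to prove Theorem~\ref{thm:lp}. Section~\ref{sec:round} rounds the solution, and Section~\ref{sec:weighted} handles capacities.

\subsection{Further related results and discussion}

\paragraph{Principal partitions.}
Barahona \cite{bar} and Ravi and Sinha \cite{rs} obtain $2$-approximate $k$-cuts from two consecutive partitions in the principal sequence of the graph. Chekuri, Quanrud and Xu \cite{cqx} showed that a mixture of these two partitions solves the LP. Our solution imitates this structure with approximate partitions, and our rounding is essentially the one in these works. The exact sequence can be computed statically in randomized almost linear time \cite{cs}.

\paragraph{Dynamic packings.}
The dynamic algorithms of \cite{tk,thorup,dc} maintain greedy packings, in which each tree is a minimum spanning tree for the loads of the earlier trees. These have been extended to matroids \cite{dg,ak}. An update is passed along the whole sequence of trees, so the time is at least their number. Capping the loads to limit the work per edge appears in \cite{ak}. Maintaining the degrees of contracted components as sums over dynamic trees appears in \cite{dc}.

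\paragraph{Local optimality.}
Sawlani and Wang \cite{sw} maintain dense subgraphs by keeping an edge orientation locally balanced, and analyze it by a growth argument on level sets; see also \cite{cchhqrs,chr}. Lemma~\ref{lem:loads} is an analogue for forests. Related level structures drive the static push-relabel algorithms for matroids in \cite{qpr}. Our tree of forests resembles the sparsification tree of \cite{egin}, with the direction reversed. There, many sets of edges are merged into one certificate. Here, one set of edges is distributed to many forests.

\section{Reviewing ideal loads and identifying bottlenecks}\label{sec:review}

We assume $\eps\le 1/32$ and prove bounds with error $O(\eps)$; rescaling $\eps$ gives the stated theorems. We fix the following parameters.
\begin{itemize}
\item $w$ is the least integer with $(1+\eps)^w>m$.
\item $h=8\lceil (w+1)/\eps\rceil$.
\item $a$ is the least positive integer with $2^a\ge mah$.
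\item $L=ah$.
\end{itemize}
Thus $h=O(\log m/\eps^2)$, $a=O(\log m)$, and $L=O(\log^2m/\eps^2)$. We will often use
\begin{equation}\label{eq:w}
w+1\le \eps h/8,\qquad\text{and hence}\qquad (w+1)a\le\eps L .
\end{equation}

\subsection{Ideal loads}

For $S\subseteq E$, the \emph{components of $S$} are those of $(V,S)$, and the \emph{rank} $r(S)$ is $n$ minus their number. The set $S$ \emph{spans} an edge if it connects the endpoints of that edge.

Thorup's \emph{ideal loads} $\ell^*:E\to\mathbb R_{>0}$ \cite{thorup} are the lexicographically optimal base of the graphic matroid \cite{fuj}. We use them only in the analysis, and only through the following two standard properties, where $\ell^*(S)=\sum_{e\in S}\ell^*(e)$.
\begin{enumerate}
\item[(I1)] $\ell^*(S)\le r(S)$ for all $S\subseteq E$.
\item[(I2)] $\ell^*(A)=r(A)$ for every set $A$ of the form $\{e:\ell^*(e)\le y\}$ or $\{e:\ell^*(e)<y\}$.
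\end{enumerate}
By (I1) for single edges, and (I2) for the edges of least ideal load, all ideal loads lie in $[1/m,1]$.

We keep a dynamic connectivity structure \cite{hlt} for $G$. If $G$ has at least $k$ components, then we answer $0$ and return the components as the partition. From now on we assume that $G$ has fewer than $k$ components. Let $y_k$ be the least $y$ such that $\{e:\ell^*(e)\le y\}$ has fewer than $k$ components. Then $\{e:\ell^*(e)<y_k\}$ has at least $k$ components.

\subsection{Two bottlenecks}

The first bottleneck is the number of forests. The edges that matter for $k$ have ideal load near $y_k$, so a packing that resolves them needs at least $1/y_k$ forests. This can be $\Omega(n)$ in a simple graph and $\Omega(m)$ in a multigraph.

The second bottleneck is accuracy. In the dual of \eqref{lp}, a forest is worth $|F|+k-n$, which may be tiny compared to $|F|$. A packing with almost the largest possible number of edges can therefore be worthless. Nor can we afford to miscount components by a $1\pm\eps$ factor, since $\OPT_k$ can be far larger than $\OPT_{k-1}$. We will count components exactly and charge all errors to the size of the cut.

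\section{Reading the LP off balanced packings}\label{sec:balanced}

A \emph{packing at scale $t$} is a list of $t$ forests of $G$. They need not be spanning, and may be empty. The \emph{load} $\ell(e)$ is the number of these forests that contain $e$.

\begin{definition}
A packing is \emph{balanced} if all loads are at most $L$ and the following holds for every forest $F$ in the packing and every integer $J\le L$. Each edge of $G$ with load less than $J-a$ is spanned by the edges of $F$ with load less than $J$.
\end{definition}

In this section we assume that we have a balanced packing at each scale $t\in\{1,2,4,\dots,2^{a-1}\}$. We first show that balance determines the load of every edge, up to a small error.

\begin{lemma}\label{lem:loads}
In a balanced packing at scale $t$, every edge $e$ has $\big|\ell(e)-\min\{t\ell^*(e),L\}\big|\le 2\eps L$.
\end{lemma}

\begin{proof}
Let $y=\min\{t\ell^*(e),L\}$.

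Suppose first that $\ell(e)>y+2\eps L$. Then $y<L$, so $y=t\ell^*(e)$. Let $A=\{f:t\ell^*(f)\le y\}$. For $0\le s\le w$, let
\[
J_s=\ell(e)-sa,\qquad B_s=\{f\in A:\ell(f)\ge J_s\}.
\]
Then $e\in B_0$, and $J_s\ge y+\eps L\ge(1+\eps)y$ by \eqref{eq:w}. Fix $s<w$ and a forest $F$ of the packing. The edges of $F$ with load less than $J_s$ span $A\setminus B_{s+1}$, and $F\cap B_s$ remains acyclic when they are contracted. So $F\cap B_s$ also remains acyclic when $A\setminus B_{s+1}$ is contracted. With (I1) and (I2), this gives
\[
|F\cap B_s|\le r(A)-r(A\setminus B_{s+1})\le\ell^*(B_{s+1})\le\frac yt\,|B_{s+1}| .
\]
Summing over the $t$ forests gives $J_s|B_s|\le y|B_{s+1}|$. Hence $|B_w|\ge(1+\eps)^w>m$, a contradiction.

Suppose next that $\ell(e)<y-2\eps L$. Now let $A=\{f:t\ell^*(f)<y\}$, and for $0\le s\le w$ let
\[
J_s=\ell(e)+1+sa,\qquad B_s=\{f\notin A:\ell(f)<J_s\}.
\]
Then $e\in B_0$, and $J_s\le y-\eps L\le(1-\eps)y$ by \eqref{eq:w}. Fix $s<w$ and a forest $F$. The edges of $F$ with load less than $J_{s+1}$ span $B_s$, and they lie in $A\cup B_{s+1}$. Therefore
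\[
|F\cap B_{s+1}|\ge r(A\cup B_s)-r(A)\ge\ell^*(B_s)\ge\frac yt\,|B_s| .
\]
Summing over the forests gives $J_{s+1}|B_{s+1}|\ge y|B_s|$. Again $|B_w|>m$, a contradiction.
\end{proof}

For a fixed scale and $0\le i\le h$, let
\[
E_i=\{e:\ell(e)\ge ia\},\qquad p_i=\text{the number of components of } G-E_i .
\]
The sets $E_i$ shrink as $i$ grows, and $n=p_0\ge p_1\ge\dots\ge p_h$. A scale is \emph{good} for $k$ if $p_{h/8}\ge k>p_{3h/4}$.

\begin{lemma}\label{lem:scale}
Some scale is good for $k$. Every good scale $t$ satisfies $L/16\le t y_k\le L$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:loads}, whose error is at most $L/16$. Since $1/m\le y_k\le1$ and $2^{a-1}\ge mL/2$, some scale has $L/4\le ty_k<L/2$. At this scale, all edges with $\ell^*\ge y_k$ lie in $E_{h/8}$, so $p_{h/8}\ge k$. No edge with $\ell^*\le y_k$ lies in $E_{3h/4}$, so $p_{3h/4}<k$.

If $ty_k<L/16$, then no edge with $\ell^*\le y_k$ lies in $E_{h/8}$, so $p_{h/8}<k$. If $ty_k>L$, then all edges with $\ell^*\ge y_k$ lie in $E_{3h/4}$, so $p_{3h/4}\ge k$. In neither case is $t$ good.
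\end{proof}

The next lemma gives a lower bound on the LP, and an upper bound on the cost of passing from one threshold to a lower one. Both involve the exact counts $p_i$.

\begin{lemma}\label{lem:two}
In a balanced packing at scale $t$, for all $0\le i<j<h$,
\begin{align}
\LP_k&\ge|E_{j+1}|+\frac{t\,(k-p_j)}{(j+1)a},\label{eq:lower}\\
|E_{i+1}\setminus E_j|&\le\frac{t\,(p_i-p_j)}{(i+1)a}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
For each forest $F$ and each $s<h$, balance says that $F\setminus E_{s+1}$ spans $E\setminus E_s$. Hence
\begin{equation}\label{eq:span}
|F\setminus E_{s+1}|\ge n-p_s .
\end{equation}

Let $J=(j+1)a$. Remove each edge of $E_{j+1}$ from forests until its load is exactly $J$, and let $F'$ denote what remains of $F$. By \eqref{eq:span}, $\sum_F|F'|\ge J|E_{j+1}|+t(n-p_j)$. No edge lies in more than $J$ of the forests $F'$, so every feasible solution $x$ of \eqref{lp} has
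\[
J\sum_e x_e\ge\sum_F\sum_{e\in F'}x_e\ge\sum_F\big(|F'|+k-n\big)\ge J|E_{j+1}|+t(k-p_j).
\]
This proves \eqref{eq:lower}.

Each $F\setminus E_j$ is a forest in $G-E_j$, so it has at most $n-p_j$ edges. Together with \eqref{eq:span}, this shows that each forest has at most $p_i-p_j$ edges in $E_{i+1}\setminus E_j$. Every edge of that set has load at least $(i+1)a$, which proves \eqref{eq:upper}.
\end{proof}

In both inequalities, a set is paired with the component count of a neighboring threshold. We choose thresholds at which this mismatch is harmless.

\begin{lemma}\label{lem:pair}
Given the numbers $|E_s|$ and $p_s$ at a good scale, one can find in $O(h)$ time indices $i,j$ with $(1-\eps)h/8\le i<j\le 7h/8$ and $p_j<k\le p_i$, such that
\[
X=|E_j|+\theta\,|E_i\setminus E_j|,\qquad\text{where }\theta=\frac{k-p_j}{p_i-p_j},
\]
satisfies $\LP_k\le X\le(1+5\eps)\LP_k$.
\end{lemma}

\begin{proof}
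Let $b$ be the largest index with $p_b\ge k$, so that $h/8\le b<3h/4$.

Choose $j\in[b+1,b+w+1]$ with $|E_j|\le(1+\eps)|E_{j+1}|$. If there were no such $j$, then $E_{b+w+1}$ would be nonempty and $|E_{b+1}|>(1+\eps)^w>m$.

The set $E_b\setminus E_j$ is nonempty, because $p_b>p_j$. So we can likewise choose $i\in[b-w,b-1]$ with $|E_i\setminus E_j|\le(1+\eps)|E_{i+1}\setminus E_j|$. By \eqref{eq:w}, the indices lie in the stated range and $j-i\le\eps h/4$. Thus $j+1\le(1+3\eps)(i+1)$.

The vector $x=(1-\theta)\mathbf 1_{E_j}+\theta\mathbf 1_{E_i}$ has cost $X$. It is feasible, since every forest $F$ of $G$ has $|F\cap E_s|\ge|F|+p_s-n$ for all $s$, and $(1-\theta)p_j+\theta p_i=k$. So $\LP_k\le X$. Conversely, by the choice of $i$ and $j$, then \eqref{eq:upper} and \eqref{eq:lower},
\[
X\le(1+\eps)\Big(|E_{j+1}|+\frac{t\,(k-p_j)}{(i+1)a}\Big)\le(1+\eps)(1+3\eps)\LP_k\le(1+5\eps)\LP_k.\qedhere
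\]
\end{proof}

\section{Balancing any number of forests in $O(L^3\log^4m)$ amortized time}\label{sec:heap}

Fix a scale $t\le2^{a-1}$. We place the forests $F_1,\dots,F_t$ at the nodes of a binary heap, in which the parent of node $v\ge2$ is $\lfloor v/2\rfloor$. The heap has at most $a$ levels. The \emph{supply} of the root is $E$. The supply of any other node is the forest of its parent.

An edge $f$ is a \emph{candidate} at $v$ if it is in the supply of $v$, it is not in $F_v$, and $\ell(f)<L$. There are two kinds of \emph{moves} for a candidate $f$ at $v$.
\begin{enumerate}
\item If $F_v$ does not span $f$, add $f$ to $F_v$.
\item If the path in $F_v$ between the ends of $f$ has an edge $e$ with $\ell(e)\ge\ell(f)+2$, replace $e$ by $f$ in $F_v$.
\end{enumerate}
In both cases $f$ is copied, and the parent keeps it.

The algorithm is as follows. An inserted edge starts with load $0$. A deleted edge is removed from its forests, one at a time, and then from $G$. After each update, we make moves in any order until none is available.

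\begin{lemma}\label{lem:stable}
If no move is available, then the packing is balanced.
\end{lemma}

\begin{proof}
Only edges with load less than $L$ are ever copied, so no load exceeds $L$. Let $J\le L$, and let $f$ have $\ell(f)<J-a$. Number the levels from $1$ at the root. We show by induction on $d$ that every forest at level $d$ spans $f$ by edges of load at most $\ell(f)+d$. As $d\le a$, this proves the lemma.

Let $v$ be at level $d$. The supply of $v$ contains a path between the ends of $f$ with all loads at most $\ell(f)+d-1<L$. For $d=1$ this path is $f$ itself, and otherwise it exists by induction. Each edge $g$ of the path is in $F_v$ or is a candidate at $v$. Since no move is available, in either case $F_v$ spans $g$ by edges of load at most $\ell(g)+1\le\ell(f)+d$. Together these edges span $f$.
\end{proof}

One move can enable others, both above and below it in the heap. A potential function bounds their total number.

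\begin{lemma}\label{lem:moves}
The total number of moves is at most $L^2$ times the number of insertions.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_{e\in E}(L-\ell(e))^2$. It is initially $0$ and never negative. An insertion adds $L^2$. A deletion removes one term and leaves the others unchanged. A move of the first kind decreases $\Phi$ by $2(L-\ell(f))-1\ge1$. A move of the second kind decreases it by $2(\ell(e)-\ell(f))-2\ge2$.
\end{proof}

It remains to find the moves. We use the following data structure, with ties broken by a fixed order on the edges. An update then changes the minimum spanning forest by $O(1)$ edges.

\begin{lemma}[Holm, de Lichtenberg and Thorup \cite{hlt}]\label{lem:msf}
Starting from a graph with no edges, one can deterministically maintain a minimum spanning forest under edge insertions and deletions in $O(\log^4m)$ amortized time.
\end{lemma}

\begin{lemma}\label{lem:maintain}
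One can deterministically maintain a balanced packing at scale $t$ in $O(L^3\log^4m)$ amortized time per update. An update causes $O(L^2)$ unit changes to the loads, amortized.
\end{lemma}

\begin{proof}
For each node $v$, let $H_v$ be the graph formed by $F_v$ and the candidates at $v$. Give weight $2\ell(e)$ to each $e\in F_v$, and weight $2\ell(f)+3$ to each candidate $f$. We maintain the minimum spanning forest $M_v$ of $H_v$ by Lemma~\ref{lem:msf}.

If a candidate $f$ has no move at $v$, then $F_v$ spans $f$ by edges of weight at most $2\ell(f)+2$, so $f\notin M_v$. Hence every edge of $M_v\setminus F_v$ gives a move. Conversely, suppose $M_v\subseteq F_v$. Then $M_v=F_v$, so $F_v$ spans each candidate $f$ by edges $e$ with $2\ell(e)\le2\ell(f)+3$. These have $\ell(e)\le\ell(f)+1$, and no move is available at $v$.

It therefore suffices to keep a global set of all pairs $(v,f)$ with $f\in M_v\setminus F_v$, and to make moves until it is empty. We also store each $F_v$ in a dynamic tree \cite{st}, which finds the edge of largest load on a path in $O(\log m)$ time. Each edge keeps a list of the forests that contain it.

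An edge belongs to $H_v$ only if $v$ is the root, or the edge lies in the forest of $v$ or of its parent. So it belongs to at most $3L+1$ of these graphs. Adding an edge to one forest, or removing it from one, changes the status and weight of that edge only. This causes $O(L)$ updates to the data structures above, and takes $O(L\log^4m)$ amortized time. A move consists of at most two such steps, and a deletion of at most $L$. The bounds now follow from Lemma~\ref{lem:moves}.

We do not pay to initialize $t$ structures on $n$ vertices. A node other than the root is allocated when $H_v$ first receives an edge. Its structures hold only the vertices that have appeared in $H_v$, and they are rebuilt whenever the number of these vertices doubles.
\end{proof}

\section{Putting things together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We maintain a balanced packing at each of the $a$ scales by Lemma~\ref{lem:maintain}. This takes $O(aL^3\log^4m)=O(\log^{11}m/\eps^6)$ amortized time per update.

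For each scale and each $i\le h$, we also maintain $|E_i|$ and a spanning forest of $G-E_i$, which gives $p_i$. A unit change to a load affects at most one of the graphs $G-E_i$. Inserting or deleting an edge of load $0$ affects $h$ of them. By Lemma~\ref{lem:msf}, this work fits in the same bound.

Given $k$, we find a good scale in $O(a)$ time; one exists by Lemma~\ref{lem:scale}. We then return the value $X$ of Lemma~\ref{lem:pair} in $O(h)$ time.
\end{proof}

\section{Rounding balanced packings to $k$-cuts}\label{sec:round}

We first describe the cut, and then the data structure that finds it.

Fix a scale and indices $i<j$. Order the vertices arbitrarily, and let the \emph{leader} of a component be its first vertex. Each component of $G-E_i$ lies inside a component of $G-E_j$. Call it \emph{free} if the two have different leaders. There are exactly $p_i-p_j$ free components. Let $d_{ij}(u)$ be the number of edges of $E_i\setminus E_j$ incident to the vertex $u$. The \emph{weight} of a component of $G-E_i$ is the sum of $d_{ij}$ over its vertices.

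Given $k$, take a good scale and the indices $i,j$ of Lemma~\ref{lem:pair}. We \emph{select} the $k-p_j$ free components of least weight, breaking ties by leader, and define the output as follows.
\begin{itemize}
\item The parts of the partition $\Pi$ are the selected components, and what remains of each component of $G-E_j$.
\item The set $C$ consists of $E_j$ and the edges of $E_i\setminus E_j$ that touch a selected component.
\item The number $\kappa$ is $|E_j|$ plus the total weight of the selected components.
\end{itemize}
Let $\delta(\Pi)$ denote the set of edges between different parts of $\Pi$.

\begin{lemma}\label{lem:round}
The partition $\Pi$ has $k$ parts, $\delta(\Pi)\cup E_j\subseteq C\subseteq E_i$, and $|C|\le\kappa\le(2+10\eps)\LP_k$.
\end{lemma}

\begin{proof}
Each component of $G-E_j$ retains its leader, so $\Pi$ has $p_j+(k-p_j)=k$ nonempty parts. An edge of $\delta(\Pi)\setminus E_j$ must leave a selected component, so it lies in $E_i$ and hence in $C$. The other inclusions and the bound $|C|\le\kappa$ hold by definition.

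The weights of all components of $G-E_i$ add up to $2|E_i\setminus E_j|$, and we select the lightest $\theta$ fraction of the free ones. So $\kappa\le|E_j|+2\theta|E_i\setminus E_j|\le2X$, and Lemma~\ref{lem:pair} applies.
\end{proof}

Since $k$ is not known in advance, we prepare for every pair $i<j$.

\begin{lemma}\label{lem:roundtime}
Within the update time of Theorem~\ref{thm:lp}, one can maintain a data structure that, given $k$, the scale and the indices $i,j$, computes $\kappa$ in $O(\log m)$ time. It names the part of $\Pi$ containing a given vertex in $O(\log m)$ time, and lists $C$ in $O((1+\kappa)\log m)$ time.
\end{lemma}

\begin{proof}
For each scale and each pair $i<j$, we keep copies of the spanning forests of $G-E_i$ and $G-E_j$ as Euler tour trees \cite{hk}. These store the leader of each component and the sums of $d_{ij}$. We keep the free components in a balanced search tree ordered by weight, with subtree counts and sums. For each scale, we also keep the edges of $G$, and the edges at each vertex, in search trees ordered by load.

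Consider a unit change to the load of an edge. It changes at most one set $E_s$, and so affects only the $h$ pairs that involve $s$. For each of these pairs, $d_{ij}$ changes at two vertices, and the spanning forest of $G-E_s$ has $O(1)$ links and cuts. Thus $O(1)$ components are created, destroyed or reweighted, and $O(1)$ vertices gain or lose the status of leader. A component of $G-E_i$ is free exactly when its leader is not a leader in $G-E_j$. So the search tree of free components has $O(1)$ changes.

A unit change therefore costs $O(h\log m)$ time. Similarly, inserting or deleting an edge of load $0$ costs $O(h^2\log m)$ time. By Lemma~\ref{lem:maintain}, the amortized cost over all scales is $O(aL^2h\log m)$, which is within the bound.

The value $\kappa$ is $|E_j|$ plus a prefix sum in the search tree. To name the part of a vertex, we find its component in $G-E_i$. If that component is free and is among the first $k-p_j$ in the search tree, we return its leader. Otherwise we return the leader of the vertex's component in $G-E_j$.

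To list $C$, we first list $E_j$. For each selected component, we follow the nonzero sums in its Euler tour tree to the vertices with $d_{ij}>0$, and list their edges in $E_i\setminus E_j$. Every free component has weight at least $1$, so this takes $O((1+\kappa)\log m)$ time.
\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:roundtime} prove Theorem~\ref{thm:cut}.

\section{Handling capacities by sampling}\label{sec:weighted}

We now prove Theorem~\ref{thm:weighted}. We regard an edge of capacity $c$ as $c$ parallel unit edges, so $G$ has at most $N=mU$ unit edges and $|S|$ is the capacity of a set $S$. We sample at geometrically decreasing rates, as in \cite{tk}. One point needs care when $k>2$. At the rate appropriate for $k$, the weakly connected parts of $G$ are undersampled, and cuts through them are not preserved. We will see that our rounding pays for all of these edges together, so only their total has to be accurate.

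\subsection{Strengths}

Let $\sigma(e)=1/\ell^*(e)$ be the \emph{strength} of $e$. Then $\lambda_k=1/y_k$ is the largest $\lambda$ such that $\{\sigma\ge\lambda\}$ has fewer than $k$ components.

Call a set $B$ of edges \emph{$\lambda$-robust} if $r(B)-r(B\setminus S)\le|S|/\lambda$ for all $S\subseteq B$. Call a set $A$ \emph{$\mu$-closed} if $|S|\le\mu\,(r(A\cup S)-r(A))$ for all $S\subseteq E\setminus A$. By (I1) and (I2), the set $\{\sigma\ge\lambda\}$ is $\lambda$-robust and $\lambda$-closed. The components of a $\lambda$-robust set are $\lambda$-edge-connected. Conversely, a set with $\lambda$-edge-connected components is $(\lambda/2)$-robust, because splitting a component into $q\ge2$ pieces takes at least $\lambda q/2$ edges.

\begin{lemma}\label{lem:compare}
Every edge in a $\lambda$-robust set has strength at least $\lambda$. Every edge outside a $\mu$-closed set has strength at most $\mu$.
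\end{lemma}

\begin{proof}
Let $B$ be $\lambda$-robust and $A$ be $\mu$-closed, with $\mu<\lambda$. For $S=B\setminus A$, submodularity gives
\[
|S|\le\mu\,(r(A\cup S)-r(A))\le\mu\,(r(B)-r(B\setminus S))\le(\mu/\lambda)|S| .
\]
So $B\subseteq A$. For the first claim, take $A=\{\sigma\ge\mu\}$ and let $\mu$ increase to $\lambda$. For the second, take $B=\{\sigma\ge\lambda\}$ and let $\lambda$ decrease to $\mu$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $0<\lambda\le\lambda_k$ and $W=\{\sigma<\lambda\}$, then $\OPT_k\ge|W|+\lambda$.
\end{lemma}

\begin{proof}
The set $A=E\setminus W$ has fewer than $k$ components. So every $k$-cut $C$ has $\ell^*(E\setminus C)\le n-k\le r(A)-1=\ell^*(A)-1$. That is, $\ell^*(W\setminus C)+1\le\ell^*(A\cap C)$. Multiplying by $\lambda$ gives $|W\setminus C|+\lambda\le|A\cap C|$. Now add $|W\cap C|$ to both sides.
\end{proof}

\subsection{The samples}

Let $R=\lceil c_0\log N/\eps^2\rceil$ for a sufficiently large constant $c_0$, and let $\Lambda=2^{16}R$. The \emph{rates} are $\rho=2^{-s}$ for $0\le s\le\lceil\log_2N\rceil$. For each rate, we sample every unit edge independently with probability $\rho$ when it is inserted. Let $|S|_\rho$ be the number of sampled unit edges in $S$. The multigraph $G_\rho$ consists of the sampled unit edges, truncated to at most $\Lambda$ per capacitated edge. These are generated from $O(\Lambda)$ geometric random variables.

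We run the data structure of Theorem~\ref{thm:cut} on each $G_\rho$. An update to $G$ causes $O(\Lambda\log N)$ updates to the samples, which gives the update time $O(\log^{13}N/\eps^8)$. Since the adversary is oblivious, we may fix $G$ and $k$ and then consider the sampling.

\begin{lemma}\label{lem:sample}
Fix $\rho$ and $\lambda$ with $R\le\rho\lambda\le\Lambda$, and let $A=\{\sigma\ge\lambda\}$. With high probability:
\begin{enumerate}
\item[(a)] every partition $\Pi$ of $V$ has $|\delta(\Pi)\cap A|_\rho\ge(1-\eps)\rho\,|\delta(\Pi)\cap A|$;
\item[(b)] the edges of $G_\rho$ that come from $A$ have the same components as $A$, and have strength at least $\rho\lambda/4$ in $G_\rho$;
\item[(c)] all other edges of $G_\rho$ have strength at most $2\rho\lambda$ in $G_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Karger's sampling theorem \cite{karger} states that if a $\lambda$-edge-connected graph on at most $N$ vertices is sampled at a rate $\rho$ with $\rho\lambda\ge R$, then with high probability all of its cuts are within a $1\pm\eps$ factor of their expectations. Apply it to each component of $A$. Summing over the parts of $\Pi$ gives (a). After truncation, every cut of a component still has at least $\rho\lambda/2$ edges. So the edges that come from $A$ form a $(\rho\lambda/4)$-robust set, and Lemma~\ref{lem:compare} gives (b).

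For (c), contract the components of $A$. Since $A$ is $\lambda$-closed, any $q$ vertices of the contracted graph induce at most $\lambda(q-1)$ edges. By the Chernoff bound, more than $2\rho\lambda(q-1)$ of them are sampled with probability at most $e^{-R(q-1)/3}$. By a union bound over the at most $n^q$ sets of each size $q\ge2$, with high probability this happens for no set. Applying this to each component of a set $S$ of the remaining edges shows that the edges from $A$ are $2\rho\lambda$-closed in $G_\rho$. Lemma~\ref{lem:compare} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The graph $G_1$ has the same components as $G$, so we can detect when the answer is $0$. Otherwise, assume that Lemma~\ref{lem:sample} holds for all rates $\rho$ and all $\lambda$ with $\rho\lambda\in\{R,256R,512R\}$. Let $\hat\lambda_\rho$ be the value of $\lambda_k$ for $G_\rho$, or $0$ if $G_\rho$ has at least $k$ components. For these pairs $(\rho,\lambda)$, parts (b) and (c) give
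\begin{equation}\label{eq:track}
\lambda\le\lambda_k\ \Longrightarrow\ \hat\lambda_\rho\ge\rho\lambda/4,\qquad\qquad
\lambda>\lambda_k\ \Longrightarrow\ \hat\lambda_\rho\le2\rho\lambda .
\end{equation}

\emph{The query.} For each rate, we find a good scale $t$ for $G_\rho$ and set $\tau_\rho=t/L$. If $G_\rho$ has at least $k$ components, we set $\tau_\rho=0$. By Lemma~\ref{lem:scale}, $\hat\lambda_\rho/16\le\tau_\rho\le\hat\lambda_\rho$. Let $\rho$ be the smallest rate with $\tau_\rho>2R$, or $\rho=1$ if there is none. We compute $\kappa$ and the implicit $\Pi$ and $C$ for $G_\rho$ as in Section~\ref{sec:round}, at the scale just found. All of this takes $O(\log^2N/\eps^2)$ time.

\emph{Truncation does not affect $C$.} We claim that $\tau_\rho\le1024R$. We may assume $\tau_\rho>2R$. Let $\lambda=512R/\rho$, and suppose $\lambda\le\lambda_k$. As $\lambda_k\le N$, the number $\rho/2$ is also a rate. By \eqref{eq:track}, $\tau_{\rho/2}\ge\hat\lambda_{\rho/2}/16\ge4R$, contrary to the choice of $\rho$. So $\lambda>\lambda_k$, and \eqref{eq:track} gives the claim.

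Each edge of $C\subseteq E_i$ has load at least $(1-\eps)L/8$. By Lemma~\ref{lem:loads}, its ideal load in $G_\rho$ is at least $L/(32t)$. Its strength in $G_\rho$ is thus at most $32\tau_\rho<\Lambda$. On the other hand, $\Lambda$ parallel edges form a $\Lambda$-robust set. Hence no edge of $C$ comes from a truncated edge of $G$.

\emph{The case $\rho=1$.} Here $G_1$ is a subgraph of $G$, and it contains all of $\delta(\Pi)$. By Lemma~\ref{lem:round}, $|\delta(\Pi)|\le\kappa\le(2+10\eps)\OPT_k$. We return $\kappa$.

\emph{The case $\rho<1$.} Let $\lambda=R/\rho$, $A=\{\sigma\ge\lambda\}$, and $W=E\setminus A$. Since $\hat\lambda_\rho\ge\tau_\rho>2R$, \eqref{eq:track} shows that $\lambda\le\lambda_k$. By Lemma~\ref{lem:weak}, $\rho\,\OPT_k\ge R$ and $|W|\le\OPT_k$. Fix a minimum $k$-cut $C^*$ of $G$. By Chernoff bounds, with high probability every rate with $R/\rho\le\lambda_k$ satisfies
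\[
|C^*|_\rho\le(1+\eps)\rho\,\OPT_k,\qquad |W|_\rho\ge\rho|W|-\eps\rho\,\OPT_k .
\]
The sampled edges of $C^*$ contain a $k$-cut of $G_\rho$, so $\kappa\le(2+10\eps)(1+\eps)\rho\,\OPT_k$.

By Lemma~\ref{lem:sample}(c), the edges of $G_\rho$ that come from $W$ have strength at most $2R<t/L$. By Lemma~\ref{lem:loads}, their loads are at least $(1-2\eps)L\ge ja$, so they all lie in $E_j\subseteq C$. The set $C$ also contains the edges of $G_\rho$ that cross $\Pi$, and none of these edges was truncated. With Lemma~\ref{lem:sample}(a) and $\OPT_k\le|\delta(\Pi)|$, we get
\[
\kappa\ge|W|_\rho+|\delta(\Pi)\cap A|_\rho
\ge\rho|W|-\eps\rho\,\OPT_k+(1-\eps)\rho\,|\delta(\Pi)\cap A|
\ge(1-2\eps)\rho\,|\delta(\Pi)| .
\]
We return $\kappa/((1-2\eps)\rho)$, which lies between $|\delta(\Pi)|$ and $(2+O(\eps))\OPT_k$.
\end{proof}

\end{document}
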